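\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\J}{\mathcal J_T}
\newcommand{\uo}{\overline u_0}

\title{Optimal initial conditions for semilinear parabolic equations:\\ A short proof of concavity on the singular arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximisation of the total mass, at a fixed time, of the solution of $u_t-\Delta u=f(u)$, among initial conditions of prescribed mass with values in $[0,1]$. Mazari, Nadin and Toledo Marrero proved by two-scale expansions that, in dimension one, every maximiser $\uo$ satisfies $f''(\uo)\leq0$ almost everywhere in the interior of the singular arc $\{0<\uo<1\}$. We give a short, elementary proof. We move a little mass from one side of a Lebesgue point to the other, rescale, and apply the dominated convergence theorem. The argument covers the whole singular arc, whether or not it has interior points. A small variation covers every dimension.
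\end{abstract}

\section{Introduction}
\subsection{Scope of the article}
This article gives a simpler proof of the main result of Mazari, Nadin and Toledo Marrero \cite[Theorem 1]{MNT}, a pointwise second order optimality condition for a reaction-diffusion equation controlled through its initial condition. The whole proof is in Section \ref{Se:Proof}, and it uses no result from the literature on this control problem.

\paragraph{Motivation}
Bistable equations describe the proportion of mosquitoes carrying the bacterium \emph{Wolbachia}, and one wishes to release a limited stock of carriers so as to have as many as possible at a later time \cite{DHPV,MNT}. Where the optimal release does not saturate the pointwise constraints, first order conditions only determine $f'(\uo)$, see \cite{NT}. For a cubic $f$ this leaves up to two possible values of $\uo$. The inequality $f''(\uo)\leq0$ selects one of them, which speeds up numerical algorithms \cite{MNT}.

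\subsection{Mathematical setup}
\subsubsection{Statement of the problem}
Let $\Omega=(0,\pi)$, $T>0$, $Q=(0,T)\times\Omega$, $m\in(0,|\Omega|)$ and $f\in\mathscr C^2([0,1])$. We extend $f$ to a compactly supported $\mathscr C^2$ function on $\R$. This does not affect solutions with values in $[0,1]$, which are the ones considered in \cite{MNT}. The state equation is
\begin{equation}\label{Eq:u}
\begin{cases}
\partial_tu-\Delta u=f(u)&\text{in }Q,\\
\partial_\nu u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
With
\[
\J(u_0):=\int_\Omega u(T,x)\,dx,\qquad
\mathcal A:=\Big\{u_0\in L^\infty(\Omega):\ 0\leq u_0\leq1,\ \int_\Omega u_0=m\Big\},
\]
the optimisation problem reads
\begin{equation}\label{Eq:P}\tag{$\mathbf P_f$}
\max_{u_0\in\mathcal A}\J(u_0).
\end{equation}
The \emph{singular arc} of a solution $\uo$ is the set $\omega:=\{0<\uo<1\}$. The result we are concerned with is the following.

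\begin{theorem*}[{\cite[Theorem 1]{MNT}}]
If $\uo$ solves \eqref{Eq:P} and $|\omega|>0$, then $f''(\uo(x))\leq0$ for almost every interior point $x$ of $\omega$.
\end{theorem*}

\subsubsection{Related works}
Nadin and Toledo Marrero \cite{NT} proved that \eqref{Eq:P} has a solution and computed the first two derivatives of $\J$. Neighbouring problems are studied in \cite{AE,DHPV,N}.

The only earlier proof of the theorem above that we know of is the original one. It tests the second derivative on $\theta(x)(\cos(kx)+\alpha_k)$, where $\theta$ is a smooth cut-off function and $\alpha_k$ restores the mass constraint. It then builds a two-scale expansion with a corrector, estimates the remainder, and concludes by the Laplace method as $k\to\infty$. The smoothness of $\theta$ confines the result to the interior of $\omega$. General singular arcs and higher dimensions are left open in \cite[Section 5]{MNT}.

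The closest later work is by Mazari-Fouquer and Nadin \cite{MN}. They prove the analogous inequality, on measurable sets and in any dimension, when the control is a source term. They use perturbations made of high eigenmodes, which they compare with solutions of the heat equation by means of a corrector. Their concentration theorem \cite[Theorem 2]{MN} assumes, among other things, that the gradient of the potential lies in $L^q(Q)$ for every finite $q$. For \eqref{Eq:P} the potential is $f'(u)$ and $\uo$ is only known to be bounded, so that theorem does not apply as stated.

\subsection{Main results of the paper}
\subsubsection{The singular arc in dimension one}
Recall that $a\in\Omega$ is a \emph{Lebesgue point} of $\uo$ if the mean of $|\uo-\uo(a)|$ over the ball $B(a,r)$ tends to $0$ with $r$. Almost every point has this property, so the next statement contains \cite[Theorem 1]{MNT}.

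\begin{theorem}\label{Th:1}
Let $\Omega=(0,\pi)$ and let $\uo$ solve \eqref{Eq:P}. Then
\[f''(\uo(a))\leq0\]
at every Lebesgue point $a$ of $\uo$ such that $0<\uo(a)<1$. In particular, $f''(\uo)\leq0$ almost everywhere in $\omega$.
\end{theorem}

\begin{remark}
Our perturbation has a single length scale, so no expansion or corrector is needed. It is odd about $a$, so the mass constraint holds exactly. It is never differentiated, so it may be cut off by the indicator function of a measurable set.
\end{remark}

\begin{remark}
The plan of concentrating the second derivative at $t=0$ is due to \cite{MNT}, and Lemma \ref{Le:Second} below, which we reprove, comes from \cite{NT,MNT}. The other ingredients are classical. Variations shrinking to a point underlie Legendre's condition \cite{GF} and the needle variations of optimal control \cite{PBGM}. The cancellation in Proposition \ref{Pr:Decay} is the usual one for mean-zero atoms in harmonic analysis \cite[Chapter III]{Stein}. Our contribution is to observe that these tools suffice.
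\end{remark}

\subsubsection{The singular arc in higher dimensions}
\begin{theorem}\label{Th:2}
Theorem \ref{Th:1} remains true when $\Omega$ is a bounded $\mathscr C^2$ domain of $\R^d$, $d\geq1$.
\end{theorem}

\section{Proof of Theorem \ref{Th:1}}\label{Se:Proof}
\subsection{Notations, second order condition and plan of the proof}
From now on $u$ is the solution of \eqref{Eq:u} starting from the maximiser $\uo$. We set $M:=\|f'\|_{L^\infty}$, and $C$ denotes constants depending only on $f$ and $T$. All equations in $Q$ carry Neumann boundary conditions.

\paragraph{The heat kernel}
Let $\Gamma_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}$, and extend functions on $\Omega$ to even, $2\pi$-periodic functions on $\R$. For bounded $v_0$ and $G$, the solution of $\partial_tv-\Delta v=G$, $v(0)=v_0$, is given by Duhamel's formula
\begin{equation}\label{Eq:Duhamel}
v(t)=\Gamma_t*v_0+\int_0^t\Gamma_{t-\sigma}*G(\sigma)\,d\sigma.
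\end{equation}
Here $\Gamma_t*v_0(x)=\int_\Omega K(t,x,z)v_0(z)\,dz$, with $K(t,x,z):=\sum_{n\in\mathbb Z}\sum_\pm\Gamma_t(x\pm z+2n\pi)$. For $0<t\leq T$ and $x,z\in\Omega$ we have the standard bounds
\begin{equation}\label{Eq:K}
0\leq K(t,x,z)\leq\frac C{\sqrt t},\qquad|\partial_zK(t,x,z)|\leq\frac C{t+(x-z)^2}.
\end{equation}
To see this, sum the inequality $t^{-1/2}\Gamma_t(\xi)+|\Gamma_t'(\xi)|\leq C/(t+\xi^2)$ over the points $\xi=x\pm z+2n\pi$. They all satisfy $|\xi|\geq|x-z|$. Those with $|n|\geq2$ also satisfy $|\xi|\geq|n|$, so they contribute at most a constant, which is absorbed because $t+(x-z)^2\leq T+\pi^2$.

\paragraph{Second order optimality condition}
The adjoint state $p$, and the linearised state $h$ associated with $h_0\in L^\infty(\Omega)$, are defined by
\begin{align}
-\partial_tp-\Delta p&=f'(u)p\quad\text{in }Q,&p(T,\cdot)&=1,\label{Eq:p}\\
\partial_th-\Delta h&=f'(u)h\quad\text{in }Q,&h(0,\cdot)&=h_0.\label{Eq:h}
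\end{align}
The function $p$ is continuous on $\overline Q$, and $p\geq e^{-MT}>0$ by the comparison principle.

\begin{lemma}\label{Le:Second}
If $\uo+h_0$ and $\uo-h_0$ belong to $\mathcal A$, then $\displaystyle\iint_Qf''(u)\,p\,h^2\leq0$.
\end{lemma}

\begin{proof}
For $0<|\tau|\leq1$, write the solution of \eqref{Eq:u} starting from $\uo+\tau h_0\in\mathcal A$ as $u+\tau v_\tau$. Then $v_\tau$ solves \eqref{Eq:h} with $f'(u)$ replaced by $\int_0^1f'(u+\lambda\tau v_\tau)\,d\lambda$. This potential is bounded by $M$, so $|v_\tau|\leq C$. The potential is therefore $f'(u)+O(\tau)$, and $v_\tau\to h$ uniformly as $\tau\to0$, by \eqref{Eq:Duhamel} and Gronwall's lemma. Multiplying the equation for $\tau v_\tau$ by $p$, integrating by parts and using Taylor's formula, we get
\begin{align*}
0\geq\J(\uo+\tau h_0)-\J(\uo)
&=\tau\int_\Omega p(0,\cdot)h_0+\iint_Qp\,\big[f(u+\tau v_\tau)-f(u)-\tau f'(u)v_\tau\big]\\
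&=\tau\int_\Omega p(0,\cdot)h_0+\frac{\tau^2}2\iint_Qf''(u)\,p\,h^2+o(\tau^2).
\end{align*}
Add the inequalities for $\tau$ and $-\tau$, divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

\paragraph{Plan}
We shall apply Lemma \ref{Le:Second} to a perturbation supported in $(a-r,a+r)$, substitute $t=r^2s$, $x=a+ry$, and let $r\to0$. The next estimate supplies the dominating function.

\subsection{A pointwise bound on $h$}
\begin{proposition}\label{Pr:Decay}
Assume that $(a-r,a+r)\subset\Omega$, $|h_0|\leq\one_{(a-r,a+r)}$ and $\int_\Omega h_0=0$. Then the solution of \eqref{Eq:h} satisfies
\begin{equation}\label{Eq:Decay}
|h(t,x)|\leq\frac{Cr^2}{r^2+t+(x-a)^2}\qquad\text{in }Q.
\end{equation}
\end{proposition}

\begin{proof}
We first check that $g(t):=\Gamma_t*h_0$ satisfies \eqref{Eq:Decay}. Let $\rho:=\sqrt{t+(x-a)^2}$. If $\rho\leq2r$, the bound $|g|\leq1$ is enough. If $\rho>2r$, then $\sqrt{t+(x-z)^2}\geq\rho/2$ whenever $|z-a|\leq r$. Since $h_0$ has zero mean, \eqref{Eq:K} then gives, as required,
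\[
|g(t,x)|=\Big|\int_{a-r}^{a+r}\big(K(t,x,z)-K(t,x,a)\big)h_0(z)\,dz\Big|\leq\frac{Cr^2}{\rho^2}.
\]
Integrating the bound on $g$ in $x$, we find $\|g(t)\|_{L^1(\Omega)}\leq Cr^2/\sqrt t$.

The difference $R:=h-g$ solves $\partial_tR-\Delta R=f'(u)R+f'(u)g$ with $R(0)=0$. By \eqref{Eq:Duhamel} and the first bound in \eqref{Eq:K},
\[
\|R(t)\|_{L^\infty}\leq M\int_0^t\|R(\sigma)\|_{L^\infty}\,d\sigma+Cr^2\int_0^t\frac{d\sigma}{\sqrt{(t-\sigma)\sigma}}.
\]
The last integral equals $\pi$, so $|R|\leq Cr^2$ by Gronwall's lemma. The denominator in \eqref{Eq:Decay} is at most $T+2\pi^2$, so $R$ satisfies \eqref{Eq:Decay} as well.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{Th:1}]
Let $a$ be a Lebesgue point with $\mu:=\uo(a)\in(0,1)$, and let $\eta:=\frac12\min(\mu,1-\mu)$. By Chebyshev's inequality, the set $E:=\{|\uo-\mu|\leq\eta\}$ has density one at $a$. So does $S:=E\cap(2a-E)$, which is symmetric about $a$. For small $r>0$ and $x\in\Omega$ we set
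\begin{equation}\label{Eq:Dipole}
h_{r,0}(x):=\varphi\Big(\frac{x-a}r\Big)\one_S(x),\qquad\text{where }\varphi:=\eta\,\big(\one_{(0,1)}-\one_{(-1,0)}\big).
\end{equation}
This function is odd about $a$ and $|h_{r,0}|\leq\eta\one_E$, so $\uo\pm h_{r,0}\in\mathcal A$. Let $h_r$ be the corresponding solution of \eqref{Eq:h}. Lemma \ref{Le:Second} and a change of variables give
\begin{equation}\label{Eq:Rescaled}
0\geq\frac1{r^3}\iint_Qf''(u)\,p\,h_r^2=\int_0^{T/r^2}\!\!\int_{(\Omega-a)/r}\big(f''(u)\,p\,h_r^2\big)(r^2s,a+ry)\,dy\,ds.
\end{equation}
By Proposition \ref{Pr:Decay}, the last integrand is bounded in absolute value by $C(1+s+y^2)^{-2}$, which is integrable on $(0,\infty)\times\R$.

To find its pointwise limit, fix $s>0$ and $y\in\R$. For both $v=u$ and $v=h_r$ we have $|\partial_tv-\Delta v|\leq C$, so \eqref{Eq:Duhamel} yields
\[
v(r^2s,a+ry)=\int_\R\Gamma_s(y-z)\,v(0,a+rz)\,dz+O(r^2s).
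\]
The functions $\uo(a+r\,\cdot)$ and $h_{r,0}(a+r\,\cdot)$ are bounded by $1$. As $r\to0$ they converge in $L^1_{\rm loc}(\R)$: the first to $\mu$, because $a$ is a Lebesgue point, and the second to $\varphi$, because $S$ has density one at $a$. Hence
\[
u(r^2s,a+ry)\to\mu,\qquad h_r(r^2s,a+ry)\to(\Gamma_s*\varphi)(y).
\]
Since $f''$ and $p$ are continuous, dominated convergence in \eqref{Eq:Rescaled} gives
\begin{equation}\label{Eq:Limit}
0\geq f''(\mu)\,p(0,a)\int_0^\infty\|\Gamma_s*\varphi\|_{L^2}^2\,ds.
\end{equation}
The last two factors are positive, so $f''(\mu)\leq0$.
\end{proof}

\section{Proof of Theorem \ref{Th:2}}
On a general domain we replace the periodic extension by a fixed cut-off function. Lemma \ref{Le:Second}, its proof and the stated properties of $p$ are unchanged, with the Neumann heat semigroup of $\Omega$ in Duhamel's formula. In this section, constants may also depend on $\Omega$ and $a$.

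Define $\mu$, $\eta$, $S$, $h_{r,0}$ and $h_r$ as before, now with $\varphi(y):=\eta\operatorname{sgn}(y_1)\one_{\{|y|<1\}}$ in \eqref{Eq:Dipole}. Again $\uo\pm h_{r,0}\in\mathcal A$. Fix $\chi\in\mathscr C_c^\infty(\Omega)$ equal to $1$ on a ball $B(a,\delta)$, and let $r<\delta/2$. Let $\Gamma_t$ be the heat kernel of $\R^d$, extend $h_{r,0}$ by zero, and set $g_r(t):=\Gamma_t*h_{r,0}$.

\paragraph{Bounds on $g_r$}
We have $|\nabla^j\Gamma_t(x)|\leq C(t+|x|^2)^{-(d+j)/2}$ for $j=1,2$. The first step in the proof of Proposition \ref{Pr:Decay} therefore gives
\begin{equation}\label{Eq:gd}
|g_r(t,x)|\leq\frac{Cr^{d+1}}{(r^2+t+|x-a|^2)^{(d+1)/2}},
\end{equation}
and also $|g_r|+|\nabla g_r|\leq Cr^{d+1}$ outside $B(a,\delta)$. Integrating the square of \eqref{Eq:gd}, we obtain
\[
\|g_r(t)\|_{L^2(\R^d)}\leq\frac{Cr^{d+1}}{(r^2+t)^{(d+2)/4}}\leq\frac{Cr^{(d+3)/2}}{t^{3/4}},\qquad\|g_r\|_{L^2(Q)}\leq Cr^{(d+2)/2}.
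\]

\paragraph{Reduction to $g_r$}
The function $R:=h_r-\chi g_r$ vanishes at $t=0$, satisfies the Neumann condition and solves
\[
\partial_tR-\Delta R-f'(u)R=f'(u)\chi g_r+2\nabla\chi\cdot\nabla g_r+g_r\Delta\chi=:G.
\]
Multiplying by $R$ and using Gronwall's lemma, we get
\[
\sup_{t\leq T}\|R(t)\|_{L^2}\leq e^{MT}\int_0^T\|G(t)\|_{L^2}\,dt\leq C\big(r^{(d+3)/2}+r^{d+1}\big)=o\big(r^{(d+2)/2}\big).
\]
By Lemma \ref{Le:Second} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Reduced}
0\geq\frac1{r^{d+2}}\iint_Qf''(u)\,p\,h_r^2=\frac1{r^{d+2}}\iint_Qf''(u)\,p\,\chi^2g_r^2+o(1).
\end{equation}

\paragraph{Conclusion}
In $(0,T)\times\R^d$ we have $(\partial_t-\Delta)(\chi u)=\chi f(u)+u\Delta\chi-2\operatorname{div}(u\nabla\chi)$. Since $u$ is bounded and $\|\nabla\Gamma_t\|_{L^1}\leq C/\sqrt t$, Duhamel's formula gives $\chi u(t)=\Gamma_t*(\chi\uo)+O(\sqrt t)$ uniformly in $x$. As in Section \ref{Se:Proof}, it follows that $u(r^2s,a+ry)\to\mu$, while $g_r(r^2s,a+ry)\to(\Gamma_s*\varphi)(y)$.

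Substitute $t=r^2s$, $x=a+ry$ in the last integral of \eqref{Eq:Reduced}. By \eqref{Eq:gd}, the integrand is dominated by $C(1+s+|y|^2)^{-d-1}$, which is integrable on $(0,\infty)\times\R^d$. Dominated convergence yields \eqref{Eq:Limit}, and so $f''(\mu)\leq0$.\qed

\section{Conclusion and open problems}
\subsection{Local maximisers}
Optimality was used only in Lemma \ref{Le:Second}, and only for small $\tau$. Both theorems therefore hold for every local maximiser of $\J$ in $\mathcal A$ with respect to the $L^\infty$ norm.

\subsection{Regularity of the singular arc}
One route proposed in \cite{MNT} for reaching the whole singular arc was to show first that almost every point of $\omega$ is an interior point. Theorems \ref{Th:1} and \ref{Th:2} bypass this regularity question and do not answer it. For recent regularity results in related optimal control problems, obtained by free boundary methods, see \cite{FMP}.

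\end{document}
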